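\documentclass[10pt,letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\Br}{\operatorname{Br}}
\title{Sharp weighted broad $L^2$ estimates in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S$ be a compact smooth plane curve with nonzero curvature, and let $X$ be a union of unit balls obeying a $t$-dimensional Katz--Tao condition, $1\le t\le2$. We prove
\[
\|\Br_AE_Sf\|_{L^2(X)}\lesssim |X|^{\frac12-\frac1{t(4-t)}+\eps}\|f\|_2
\]
and show that, for the parabola, the exponent is optimal for every such $t$. At $t=1$ this lowers $13/62$ to the conjectured $1/6$. For $1<t<2$ the sharp exponent is larger than the lower bound given by the known examples. The estimate does not involve the diameter of $X$, and $A$ may be a constant depending on $\eps$.
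\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}

Let $S\subseteq\R^2$ be a compact smooth curve whose curvature does not vanish, and put
\[
E_Sf(x)=\int_Se^{ix\cdot\xi}f(\xi)\,d\sigma_S(\xi).
\]
This paper concerns the best exponent $\alpha$ in inequalities of the type $\|E_Sf\|_{L^2(X)}\lesssim|X|^\alpha\|f\|_2$. For arbitrary $X$ the Stein--Tomas theorem gives $1/3$, and the bilinear restriction theorem gives $1/4$ for transverse products. Wu \cite{Wu25} found that one can go below $1/4$ if $X$ is thin and only the broad part of $E_Sf$ is kept.

\begin{definition}
Fix a boundedly overlapping cover $\Sigma$ of $S$ by arcs of length $\sim K^{-1}$, and write $f_\sigma=f\mathbf 1_\sigma$. The quantity $\Br_AE_Sf(x)$ is the $A$-th largest of the numbers $|E_Sf_\sigma(x)|$, $\sigma\in\Sigma$.
\end{definition}

\begin{definition}
A finite union of unit balls is a Katz--Tao $t$-set if every ball of radius $r\ge1$ contains $O(r^t)$ of the centers.
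\end{definition}

The earlier results are for $X\subseteq B_R$, with $A$ and $K$ small powers of $R$ and with a loss of $R^\eps$. For $t=1$, Wu \cite{Wu25} obtained the exponent $2/9$ and showed that $1/6$ cannot be beaten. Zhao and Zhao \cite{ZZ26a} reached $13/62$ and conjectured that $1/6$ is the truth for the parabola \cite[Conjecture~1.5]{ZZ26a}. For $1\le t\le2$, Cao, Guo, Li and Wang \cite{CGLW26} proved the upper bound $(4t-2)/(9t)$ and the lower bound $(2t-1)/(6t)$, and raised the problem of finding the best exponent. Related broad estimates appear in \cite{CGL26}. We solve this problem for $1\le t\le2$. Set
\[
\alpha(t)=\frac12-\frac1{t(4-t)}.
\]

\begin{theorem}\label{thm:main}
Let $1\le t\le2$ and $\eps>0$. There are constants $A_\eps,C_\eps$ such that, for all $K\ge2$, all $A\ge A_\eps$ and every Katz--Tao $t$-set $X\subseteq\R^2$,
\[
\|\Br_AE_Sf\|_{L^2(X)}\le C_\eps K^C|X|^{\alpha(t)+\eps}\|f\|_{L^2(S)}.
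\]
Here $C$ is absolute. The other constants may depend on $S$, $t$ and the implicit constants in the two definitions.
\end{theorem}

Since $\alpha(1)=1/6$, this contains the conjecture of \cite{ZZ26a}, for every curve $S$. Indeed, in that setting $|X|\lesssim R$, $K\le R^{\eps^4}$ and $A\ge R^{\eps'}$, so $A\ge A_{\eps/2}$ once $R$ is large. The theorem also replaces $R^\eps$ by $|X|^\eps$, and it does not ask $A$ to grow with $R$.

For $1<t<2$ we have $\alpha(t)>(2t-1)/(6t)$, so the examples of \cite{Wu25,CGLW26} are not extremal in that range. Sharpness comes instead from a many-scale version of the lattice construction of \cite{BBCRV07}.

\begin{example}[A semigroup example]\label{ex}
Let $S=\{(\xi,\xi^2):|\xi|\le1\}$, $1\le t\le2$ and $n\ge2$. There is a constant $c_0>0$ with the following property. If $K$ is large, $A\le c_0K$, and the integer $N\ge K/c_0$ is large in terms of $n$, then there are $f\ne0$ and a Katz--Tao $t$-set $X$ with
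\[
|X|=N^{t(4-t)n^2/4+O(n)},\qquad
\|\Br_AE_Sf\|_{L^2(X)}\ge|X|^{\alpha(t)-O(1/n)}\|f\|_2 .
\]
\end{example}

Put $R=N^{n^2}$. Choose an integer $k\sim K$, $k\le N$, such that every arc of $\Sigma$ over $[0,1]$ lies above at least one whole interval $[m/k,(m+1)/k]$. Let $f$ be the indicator of the part of $S$ above the disjoint intervals $[\xi,\xi+c_0/R]$, where
\[
k\xi=\sum_{j=0}^{n-1}a_jN^{-j(n+1)},\qquad 0\le a_0<k,\quad 0\le a_j<N^j\ \ (j\ge1),
\]
with integer digits. Both $k^2\xi$ and $k^2\xi^2$ have the form $\sum_{j=0}^{2n}m_jN^{-j(n+1)}$ with integers $0\le m_j\le nk^2N^j$.

Let $d_l=\min\{n-l,\lfloor tn/2\rfloor\}$ and $\varrho=c_0/(n^3k^2)$, and define
\[
G=\Big\{\sum_{l=0}^{n-1}z_lN^{(l+1)n-d_l}:\ z_l\in\Z,\ 0\le z_l\le\varrho N^{d_l}\Big\}.
\]
Let $X$ be the union of the unit balls centered at the points of $2\pi k^2(G\times G)\subseteq B_R$. An interval of length $N^{ln+y}$, $0\le y\le n$, contains
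\[
\lesssim N^{tln/2}\max\{1,N^{y-n+d_l}\}\le N^{t(ln+y)/2}
\]
points of $G$. Hence $X$ is a Katz--Tao $t$-set. Its size is as stated because $\sum d_l=t(4-t)n^2/8+O(n)$.

Since $(l+1)n-d_l\ge l(n+1)$, the product of $z_lN^{(l+1)n-d_l}$ and $m_jN^{-j(n+1)}$ is an integer when $j\le l$. When $j>l$ it is at most $\varrho nk^2$. So within distance $c_0$ of each center, the phase is $O(c_0)$ modulo $2\pi$ on the whole support of $f$. At such points $\gtrsim K$ arcs satisfy
\[
|E_Sf_\sigma|\gtrsim N^{n(n-1)/2}R^{-1}\sim k^{-1/2}N^{-n(n+1)/4}\|f\|_2 .
\]
This proves the assertion. Letting first $N$ and then $n$ tend to infinity shows that $\alpha(t)$ cannot be lowered.

We do not determine the exponent for $t<1$ or the least admissible $A$, and we claim sharpness only for the parabola.

\subsection{Outline of the proof}

Theorem~\ref{thm:main} is deduced from a linear $L^{4-t}$ estimate, Theorem~\ref{thm:linear}, whose hypotheses are preserved by parabolic rescaling. When $t=1$ it is an $L^2\to L^3$ bound for sets that put at most $|T|^{1/2}$ points in each tube $T$. Broadness is used only in Section~\ref{sec:main}, to find an arc in whose directions these hypotheses hold.

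Suppose that the linear estimate fails by a power of $R$, and take a worst example. Localizing to smaller squares cannot produce a worse one, which forces the points to be spread out. Rescaling short arcs cannot do so either, which forces the directions through each point to be spread out. This second step needs the bound for heavy tubes in Section~\ref{sec:heavy}. The Furstenberg set theorem of Ren and Wang \cite{RW23} turns these two facts into a lower bound for the number of tubes, and that bound improves both facts. After finitely many repetitions the tubes overlap so little that decoupling gives a contradiction.

The bootstrap is modeled on Mann's theorem on sumsets \cite{Mann42}. Combining Furstenberg estimates with refined decoupling goes back to Wang and Wu \cite{WW24} and Wu \cite{Wu25}. Rescaling a fractal weight inside an induction follows Du and Zhang \cite{DZ19}. The two-parameter counting in Section~\ref{sec:heavy} is in the spirit of Cohen, Pohoata and Zakharov \cite{CPZ24}.

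\section{Preliminaries}

Constants in $\lesssim$ may depend on fixed parameters such as $t$, $\eps$ and $J$. In Sections 2--4 we work along sequences of data with $R\to\infty$, and pass to subsequences freely. We write $U\lessapprox V$ if $U\le R^{o(1)}V$, uniformly over the objects that occur for a given $R$, and $U\approx V$ if the reverse also holds. An error is negligible if it is $O(R^{-100}\|f\|_2)$. Throughout,
\[
\beta=1-\frac t2\in\Big[0,\frac12\Big],\qquad p=2+2\beta=4-t,\qquad c=\frac{1-2\beta}{1-\beta},
\]
so that $(1-c)(1-\beta)=\beta$.

\subsection{Some reductions}

Call $\Phi\in C^3(\R)$ normalized if $\Phi(0)=\Phi'(0)=0$, $\frac12\le\Phi''\le2$ and $|\Phi'''|\le1$. Put
\[
Ef(x)=\int e^{i(x_1\xi+x_2\Phi(\xi))}f(\xi)\,d\xi,\qquad v(\xi)=-\Phi'(\xi).
\]
We can cover $S$ by finitely many pieces so that every short arc lies in one of them, and each piece is affinely equivalent to part of a normalized graph over $[-1,1]$. In Theorem~\ref{thm:main} we may assume $A\le\#\Sigma\lesssim K$, so $K$ is large. After dividing $A$ by a constant, it therefore suffices to treat $E$, with $\Sigma$ a boundedly overlapping family of subintervals of $[-1,1]$ of length $\sim K^{-1}$.

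An \emph{$a\times b$ box of slope $v$} is a set $\{x:x_1-vx_2\in I,\ x_2\in I'\}$, where $I,I'$ are half-open intervals of lengths $a,b$. It is \emph{standard} if their endpoints lie in $a\Z$ and $b\Z$. We call $x_2$ the \emph{height} of $x$. For a positive nondecreasing function $\tau$, set
\[
W(a,b)=a^{1-\beta}b^\beta\tau(b)^c .
\]

\begin{definition}
A finite subset $Y$ of an $R\times R$ box of slope $0$ is $(\tau,H,D)$-admissible at scale $R$ if, for $1\le a\le b\le R$ and every $a\times b$ box $T$ with slope in $[-10,10]$,
\begin{enumerate}
\item[(a)] $\#(Y\cap T)\le HW(a,b)$;
\item[(b)] the heights of $Y\cap T$ are covered by at most $D\tau(b)/\tau(a)$ intervals of length $a$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:linear}
For every $\eps>0$ there is $\eta>0$ such that the following holds for large $R$. If $\Phi$ is normalized, $f$ is supported in $[-1,1]$ and $Y$ is $(\tau,H,R^\eta)$-admissible at scale $R$, then
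\[
\sum_{x\in Y}|Ef(x)|^p\le R^\eps H\tau(R)^c\|f\|_2^p .
\]
\end{theorem}

Let $\kappa\ge0$ be the least number such that
\begin{equation}\label{eq:kappa}
\sum_{x\in Y}|Ef(x)|^p\lessapprox R^\kappa H\tau(R)^c\|f\|_2^p
\end{equation}
along every sequence of admissible data with $D\lessapprox1$. Condition (a) gives $\#Y\le HR\tau(R)^c$, so $\kappa\le1$. Theorem~\ref{thm:linear} is the statement that $\kappa=0$. If $\kappa>0$, a diagonal argument gives a sequence along which the two sides of \eqref{eq:kappa} agree up to $R^{o(1)}$.

\begin{lemma}\label{lem:rescale}
Let $|\xi_0|\le1$, $0<s\le\frac12$ and $r\ge s^{-2}$, and let $Y$ lie in an $sr\times r$ box of slope $v(\xi_0)$. Assume that whenever $s^{-2}\le a\le b\le r$ and $T$ is an $sa\times b$ box with slope within $10s$ of $v(\xi_0)$, we have $\#(Y\cap T)\le HW(sa,b)$ and the conclusion of \textup{(b)}. Put $\mathcal Lx=(s(x_1-v(\xi_0)x_2),s^2x_2)$.

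Then $\mathcal LY$ is $(\tau(s^{-2}\,\cdot),s^{-1-\beta}H,D)$-admissible at scale $s^2r$. If $g$ is supported in $[\xi_0-s,\xi_0+s]$, then
\[
|Eg(x)|^p=s^{1+\beta}|\widetilde E\tilde g(\mathcal Lx)|^p,
\]
where $\widetilde E$ has a normalized phase, $\tilde g$ is supported in $[-1,1]$ and $\|\tilde g\|_2=\|g\|_2$.
\end{lemma}

\begin{proof}
The map $\mathcal L$ takes $sa\times b$ boxes of slope $v(\xi_0)+s\tilde v$ to $s^2a\times s^2b$ boxes of slope $\tilde v$. Moreover $W(sa,b)=s^{-1-\beta}(s^2a)^{1-\beta}(s^2b)^\beta\tau(b)^c$. For the last claim, substitute $\xi=\xi_0+s\tilde\xi$.
\end{proof}

The powers of $s$ cancel. Suppose also that $r\le R$, $D\lessapprox1$, and $\hat u$ is supported where $|\xi-\xi_0|\le s$ and $|\zeta-\Phi(\xi)|\lesssim R^{-1}$. Write $u=\int_{|z|\lesssim1/R}e^{izx_2}Eg_z\,dz$. Then \eqref{eq:kappa} and the inequalities of Minkowski and Cauchy--Schwarz give
\begin{equation}\label{eq:cap}
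\sum_{x\in Y}|u(x)|^p\lessapprox(s^2r)^\kappa H\tau(r)^c\big(R^{-1}\|u\|_2^2\big)^{p/2}.
\end{equation}
(If $s^2r\lessapprox1$, use the trivial bound in place of \eqref{eq:kappa}.) Now take $s=\frac12$ and $\xi_0=0,\pm1$. If $Y$ is admissible at scale $R$, $Q$ is a square of side $r\in[4,R]$, and $\hat u$ is supported in the $O(R^{-1})$-neighborhood of the graph over $[-\frac32,\frac32]$, we obtain
\begin{equation}\label{eq:ball}
\sum_{x\in Y\cap Q}|u(x)|^p\lessapprox r^\kappa H\tau(r)^c\big(R^{-1}\|u\|_2^2\big)^{p/2}.
\end{equation}

\subsection{Wave packet decomposition}

Fix Schwartz functions $\phi,\psi$ on $\R$ with compactly supported Fourier transforms, such that $\phi\ge1$ on $[0,1]$, $\psi\ge0$ and $\sum_{k\in\Z}\psi(\cdot-k)=1$. Partition $[-1,1]$ into intervals $\theta$ of length $\sim R^{-1/2}$. The left endpoint of a frequency interval $\omega$ is denoted by $\xi_\omega$. For $T=(\theta,k)$ put
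\begin{gather*}
F_\theta(x)=\phi(x_2/R)E(f\mathbf 1_\theta)(x),\qquad
\psi_T(x)=\psi\big(R^{-1/2}(x_1-v(\xi_\theta)x_2)-k\big),\\
u_T=\psi_TF_\theta,\qquad e_T=R^{-1}\int\psi_T|F_\theta|^2 .
\end{gather*}
Thus $\sum_Tu_T=\phi(x_2/R)Ef$. The \emph{axis} of $T$ is the line $x_1=kR^{1/2}+v(\xi_\theta)x_2$.

The function $\hat u_T$ is supported in the $O(R^{-1})$-neighborhood of the graph over the $O(R^{-1/2})$-neighborhood of $\theta$. By Plancherel's theorem and Bernstein's inequality, for every family $\mathbb W$ of packets,
\begin{equation}\label{eq:wp}
\sum_Te_T\lesssim\|f\|_2^2,\qquad
R^{-1}\Big\|\sum_{T\in\mathbb W}u_T\Big\|_2^2\lesssim\sum_{T\in\mathbb W}e_T,\qquad
\|u_T\|_6^6\lesssim e_T^3 .
\end{equation}
We fix $\Lambda=R^{o(1)}$, with the exponent tending to zero so slowly that Schwartz tails beyond $\Lambda$ are negligible. In particular, at any point we may ignore the packets whose axes are farther away than $\Lambda R^{1/2}$.

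\subsection{Main tools}

\begin{lemma}\label{lem:uniform}
Let a finite set $\mathcal F$ carry $O(1)$ partitions. Assume that each has either $R^{O(1)}$ cells or cells of size $R^{O(1)}$. Then there is $\mathcal F'\subseteq\mathcal F$ with $\#\mathcal F'\gtrapprox\#\mathcal F$ such that, for each partition, the nonempty intersections of its cells with $\mathcal F'$ have the same size up to a factor $(\log R)^{O(1)}$.
\end{lemma}

\begin{proof}
Say there are $n$ partitions. By pigeonholing, a proportion $\varrho\ge(\log R)^{-O(1)}$ of the elements lie, for each $i$, in a cell of the $i$-th partition whose size is in $[s_i,2s_i)$. There are at most $\#\mathcal F/s_i$ such cells. Keep these elements, and repeatedly empty any cell of the $i$-th partition in which fewer than $\varrho s_i/(2n)$ remain. At most half of them are lost.
\end{proof}

We use the decoupling theorem of Bourgain and Demeter \cite{BD15}.

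\begin{theorem}\label{thm:dec}
Partition $[0,1]$ into intervals $\omega$ of length $\Delta^{-1}$. Let $\hat u_\omega$ be supported in the $O(\Delta^{-2})$-neighborhood of a normalized graph over the $O(\Delta^{-1})$-neighborhood of $\omega$. Then $\|\sum u_\omega\|_6^2\lesssim_\eps\Delta^\eps\sum\|u_\omega\|_6^2$ for every $\eps>0$.
\end{theorem}

Multiplying by a band-limited bump, we may take the left norm over a square $Q$ of side at least $\Delta^2$ and the right norms over $\Lambda Q$, with a negligible error.

A $\delta$-separated set $P$ is a \emph{$(\delta,s,C)$-set} if $\#(P\cap B(x,r))\le Cr^s\#P$ for all $r\ge\delta$. It is a \emph{Katz--Tao $(\delta,s,C)$-set} if instead $\#(P\cap B(x,r))\le C(r/\delta)^s$. We identify the line $x_1=l_1+l_2x_2$ with the point $(l_1,l_2)$.

\begin{theorem}[Ren--Wang]\label{thm:RW}
Let $0<s_1\le1$, $0<t_1\le2$, $\eps>0$ and $\mu=\min\{t_1,\frac{s_1+t_1}2,1\}$. There is $\eta>0$ such that the following holds for small $\delta$. Let $P$ and $L$ be $\delta$-separated sets of points and lines in a fixed bounded region. Suppose that for each $x\in P$, the set $L$ contains a $(\delta,s_1,\delta^{-\eta})$-set of at least $M$ lines passing within $\delta^{1-\eta}$ of $x$.
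\begin{enumerate}
\item[(i)] If $P$ is a $(\delta,t_1,\delta^{-\eta})$-set, then $\#L\ge\delta^{\eps-\mu}M$.
\item[(ii)] If $P$ is a Katz--Tao $(\delta,t_1,\delta^{-\eta})$-set, then $\#L\ge\delta^{\eps+t_1-\mu}M\#P$.
\end{enumerate}
The same holds with points and lines interchanged.
\end{theorem}

Part (i) is \cite[Theorem~4.1]{RW23}. To reduce to the form given there, pigeonhole the number of lines at a point and the offset $x_1-l_1-l_2x_2$, and decrease $\eta$.

Part (ii) follows by the translation argument of Demeter and Wang \cite{DW24}. Take $n=\lceil\delta^{-t_1}/\#P\rceil$ independent translates of the configuration by uniform vectors in $[0,1]^2$. An $r$-ball receives $O(n\#P\,r^2)$ points on average, and at most $\delta^{-\eta}(r/\delta)^{t_1}$ from each translate. By Chernoff's inequality, with positive probability every $r$-ball receives at most $\delta^{-3\eta}(r/\delta)^{t_1}$ points. The union then contains a $(\delta,t_1,\delta^{-O(\eta)})$-set, and (i) bounds $n\#L$ from below.

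The last sentence of the theorem is point--line duality.

\section{Counting heavy tubes}\label{sec:heavy}

We show that condition (a) can be nearly attained in only a few directions through a typical point.

\begin{proposition}\label{prop:heavy}
Let $\beta>0$, and let $Y$ be $(\tau,H,D)$-admissible at scale $R$ with $D\lessapprox1$. Let $1\le a\le b\le R$ and $h>0$. Let $\mathcal H$ consist of the standard $a\times b$ boxes with slope in $\frac ab\Z\cap[-3,3]$ that contain at least $hHW(a,b)$ points of $Y$. Then
\[
\sum_{T\in\mathcal H}\#(Y\cap T)\lessapprox h^{-1/\beta}\#Y .
\]
\end{proposition}

\begin{proof}
Let $\mathcal F$ be the set of pairs $(x,v)$ such that $x\in Y$ lies in a box of $\mathcal H$ with slope $v$. Write $\#\mathcal F=M\#Y$. We may assume that $\mathcal F$ is nonempty, so $h\le1$ and $M\lesssim b/a$. Fix $0<\eps<\beta$. It suffices to prove $hM^\beta\lessapprox R^{2\eps}$, and so we may assume $b/a\ge R^\eps$. Write $b/a=\Delta^J$, where $J$ is a large integer depending only on $\eps$ and $\beta$.

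\textbf{Step 1.} Uniformization. For integers $i,k\ge0$ with $i+k\le J$, consider the following partitions of $\mathcal F$.
\begin{itemize}
\item $\mathcal D(i)$ records $x$ and the number $v_i=\Delta^{-i}\lfloor\Delta^iv\rfloor$.
\item $\mathcal B(i,k)$ records $v_i$ and the standard $b\Delta^{-i-k}\times b\Delta^{-k}$ box of slope $v_i$ containing $x$.
\item For $0\le l\le i$, $\mathcal B(i,k;l)$ records in addition the integer $\lfloor\Delta^{k+l}x_2/b\rfloor$.
\end{itemize}
Apply Lemma~\ref{lem:uniform}, and from now on consider only nonempty cells of $\mathcal F'$. Let the cells of $\mathcal D(i)$ have size $\approx d(i)$, and those of $\mathcal B(i,k)$ have size $\approx n(i,k)d(i)$. Since $\mathcal D(i)$ refines $\mathcal B(i,k)$, a cell of $\mathcal B(i,k)$ involves $\approx n(i,k)$ points of $Y$. Counting cells gives
\[
d(J)\approx1,\qquad d(0)\gtrapprox M,\qquad n(J,0)\gtrapprox hHW(a,b).
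\]

Choose $(i,k)$ to maximize
\[
\Psi(i,k)=\frac{n(i,k)}{HW(b\Delta^{-i-k},b\Delta^{-k})}\Big(\frac{d(0)}{d(i)}\Big)^\beta\Delta^{-\eps i}.
\]
The first factor is $\lessapprox1$ by (a), while $\Psi(J,0)\gtrapprox hM^\beta R^{-\eps}$. For $0\le l\le i$ put $m_l=d(i-l)/d(i)$, so that $m_l\lessapprox\Delta^l$. It is enough to prove
\begin{equation}\label{eq:goal}
m_i\lessapprox R^\eps .
\end{equation}

\textbf{Step 2.} Consequences of maximality. Call the cells of $\mathcal B(i,k)$ \emph{tubes}, and those of $\mathcal B(i,k;l)$ \emph{$l$-segments}. Each tube consists of $\approx G_l$ segments of this kind, for some number $G_l$.

The tubes that meet a given cell of $\mathcal B(i-l,k)$ cover it, and they are covered by $O(1)$ such cells. Their number is therefore
\[
\approx V_l:=m_l\,\frac{n(i-l,k)}{n(i,k)} .
\]
The inequality $\Psi(i-l,k)\le\Psi(i,k)$ reads
\begin{equation}\label{eq:V}
V_l\le m_l^{1+\beta}\Delta^{(1-\beta-\eps)l}.
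\end{equation}

An $l$-segment involves $\gtrapprox n(i,k)/G_l$ points and is covered by $O(1)$ cells of $\mathcal B(i-l,k+l)$. Hence
\begin{equation}\label{eq:seg}
n(i-l,k+l)\gtrapprox n(i,k)/G_l .
\end{equation}
The points of a tube lie in a $b\Delta^{-k-l}\times b\Delta^{-k}$ box, so (b) gives $G_l\lessapprox\tau(b\Delta^{-k})/\tau(b\Delta^{-k-l})$. Inserting these two bounds in $\Psi(i-l,k+l)\le\Psi(i,k)$ yields
\[
G_l^{c-1}(\Delta^l/m_l)^\beta\Delta^{\eps l}\lessapprox1 .
\]
Since $0<1-c\le1$ and $\beta/(1-c)=1-\beta$, we get
\begin{equation}\label{eq:G}
G_l\gtrapprox(\Delta^l/m_l)^{1-\beta}\Delta^{\eps l}.
\end{equation}

\textbf{Step 3.} Iteration. Suppose that $\eps\le\gamma\le1$, $l_0\ge1$, and
\begin{equation}\label{eq:hyp}
m_l\lessapprox\Delta^{\gamma l}\qquad(l_0\le l\le i).
\end{equation}
This is true for $\gamma=l_0=1$. Put
\[
t_1=1-\beta+(1+\beta)\gamma-\eps\in(0,2],\qquad s_1=(1-\beta)(1-\gamma)+\eps\in(0,1].
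\]
Let $\eta$ be given by Theorem~\ref{thm:RW} for $s_1$, $t_1$ and $\eps/2$. Take $l$ with $3l_0/\eta\le l\le i$, and set $\delta=\Delta^{-l}$.

Fix a cell of $\mathcal B(i-l,k)$ and map its box affinely onto the unit square. The $\approx V_l$ tubes meeting this cell become $\delta$-tubes with $\delta$-separated axes. Those with axes in a ball of radius $\delta\Delta^{l'}$ are covered by $O(1)$ cells of $\mathcal B(i-l',k)$, so there are $\lessapprox V_{l'}$ of them. By \eqref{eq:V} and \eqref{eq:hyp}, the axes form a Katz--Tao $(\delta,t_1,R^{o(1)}\Delta^{2l_0})$-set.

On each tube, an $l'$-segment meets a proportion $\lessapprox1/G_{l'}$ of the $l$-segments. By \eqref{eq:G} and \eqref{eq:hyp}, the $\delta$-squares occupied by the tube form a $(\delta,s_1,R^{o(1)}\Delta^{2l_0})$-set of size $\approx G_l$. In both statements, the factor $\Delta^{2l_0}$ accounts for $l'<l_0$ and for radii between powers of $\Delta$.

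The cells of $\mathcal B(i-l,k+l)$ that meet our tubes are covered by $O(1)$ cells of $\mathcal B(i-l,k)$, and each occupies $O(1)$ of the $\delta$-squares. By \eqref{eq:seg}, the total number of occupied squares is
\[
\lessapprox\frac{n(i-l,k)}{n(i-l,k+l)}\lessapprox\frac{V_lG_l}{m_l}.
\]
By the dual form of Theorem~\ref{thm:RW}(ii), it is also $\gtrapprox V_lG_l\delta^{t_1-\mu+\eps/2}$. Here
\[
t_1-\mu=\max\Big\{0,\frac{t_1-s_1}2,t_1-1\Big\}=\gamma-\eps .
\]
Thus \eqref{eq:hyp} holds with $\gamma-\eps/2$ in place of $\gamma$ and $\lceil3l_0/\eta\rceil$ in place of $l_0$.

After at most $2/\eps$ repetitions, $m_l\lessapprox\Delta^{\eps l}$ for $l_*\le l\le i$, where $l_*$ depends only on $\eps$ and $\beta$. Choose $J\ge l_*/\eps$. If $i\ge l_*$, this gives \eqref{eq:goal}. If $i<l_*$, then \eqref{eq:goal} follows from $m_i\lessapprox\Delta^{l_*}\le R^\eps$.
\end{proof}

\section{A weighted $L^p$ estimate}

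This section proves Theorem~\ref{thm:linear}. By translation we take $Y\subseteq[0,R)^2$.

The case $\beta=0$, where $p=2$ and $c=1$, is a familiar multiscale $L^2$ argument; compare \cite{BCT06,Liu26}. On each standard square $Q$ of side $R^{1/2}$, apply \eqref{eq:ball} to the packets whose axes pass within $\Lambda R^{1/2}$ of $Q$. By (b), each packet is used for $\lessapprox\tau(R)/\tau(R^{1/2})$ squares that meet $Y$. Summing with \eqref{eq:wp} gives $\kappa\le\kappa/2$, so $\kappa=0$.

From now on let $\beta>0$, and suppose for a contradiction that $\kappa>0$.

\subsection{A worst example}

Take a sequence of admissible data with $D\lessapprox1$ and
\[
\sum_{x\in Y}|Ef(x)|^p\gtrapprox\mathcal A:=R^\kappa H\tau(R)^c,\qquad\|f\|_2=1 .
\]
By homogeneity we may assume $\tau(1)=1$. By splitting and reflecting we may assume that $f$ is supported in $[0,1]$. Let $J$ be a large integer, depending only on $\kappa$ and $\beta$. Enlarging $R$ by a bounded factor and extending $\tau$ by a constant, we arrange that $R^{1/2}=\Delta^J$ with $\Delta$ a power of two.

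For $0\le j\le J$ put $r_j=R\Delta^{-j}$. The \emph{intervals of level $j$} are the dyadic subintervals of $[0,1]$ of length $\Delta^{-j}$. The \emph{squares of level $j$} are the dyadic squares of side $r_j$. Use the level $J$ intervals as the intervals $\theta$ of the wave packet decomposition.

A \emph{coarse tube} of level $j$ consists of the packets $(\theta,k)$ for which $\theta$ lies in a given level $j$ interval $\omega$ and $kR^{1/2}$ lies in a given dyadic interval of length $r_j$. At heights in $[0,R]$ their axes stay within $O(r_j)$ of one line of slope $v(\xi_\omega)$. We identify the coarse tube with that line.

Discard the packets with $|k|>R$ or $e_T<R^{-300}$. Sort the others by the dyadic sizes of the sums $\sum e_T$ over the $J$ coarse tubes containing them. Among the $\lessapprox1$ classes there is one, $\mathbb W$, such that $u=\sum_{T\in\mathbb W}u_T$ satisfies $\sum_Y|u|^p\gtrapprox\mathcal A$. Call a coarse tube \emph{occupied} if it meets $\mathbb W$. By \eqref{eq:wp} there are numbers $L_j\gtrsim1$ such that
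\begin{equation}\label{eq:L}
\text{$O(L_j)$ coarse tubes of level $j$ are occupied, and each has $\textstyle\sum e_T\lesssim L_j^{-1}$.}
\end{equation}
Only packets in $\mathbb W$ are used below. Let $u_\omega$ be the sum of those with $\theta\subseteq\omega$. Choose $\lambda\gtrapprox R^{-1/2}$ and $Y_1\subseteq Y$ with
\[
|u|\ge\lambda\ \text{ on }Y_1,\qquad\lambda^p\#Y_1\gtrapprox\mathcal A .
\]
Finally, define $N_j$ for $1\le j\le J$ by
\begin{equation}\label{eq:N}
N_j^{1+\beta}=L_j^\beta\Delta^{\kappa j}.
\end{equation}

\subsection{Removing concentrated directions}

We first show that about $N_j$ intervals of level $j$ cannot account for the size of $u$.

\begin{lemma}\label{lem:few}
There is $Y_2\subseteq Y_1$ with $\#Y_2\ge\frac12\#Y_1$ and the following property. If $x\in Y_2$, $1\le j\le J$ and $\Omega$ is a family of at most $\Delta^{\kappa/2}N_j$ intervals of level $j$, then $\sum_{\omega\in\Omega}|u_\omega(x)|\le\lambda/(4J)$.
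\end{lemma}

\begin{proof}
Fix $j$, and let $Y_*$ be the set of points of $Y_1$ where the conclusion fails. By pigeonholing there are $n\le\Delta^{\kappa/2}N_j$ and $Y'\subseteq Y_*$ with $\#Y'\gtrapprox\#Y_*$ such that each $x\in Y'$ has $n$ intervals $\omega$ with $|u_\omega(x)|\gtrapprox\lambda/n$. This gives $n\#Y'$ pairs $(x,\omega)$.

Fix a small $\eps>0$ and put $h=R^\eps n^{-\beta}$. Call a box \emph{heavy} if it belongs to the family $\mathcal H$ of Proposition~\ref{prop:heavy} for $Y'$, $h$ and some dyadic $a,b$. There are $\lessapprox R^{-\eps/\beta}n\#Y'$ incidences between $Y'$ and heavy boxes.

Let $s=C_0\Delta^{-j}$, with $C_0$ large enough that the frequencies of $u_\omega$ lie in $[\xi_\omega-s,\xi_\omega+s]$. Discard the pair $(x,\omega)$ if $x$ lies in a heavy box with slope within $20s$ of $v(\xi_\omega)$. Each incidence removes $O(1)$ pairs, so at least half of the pairs remain. Let $Y_\omega$ be the set of points still paired with $\omega$.

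Consider an $sa\times b$ box as in Lemma~\ref{lem:rescale}, with $\xi_0=\xi_\omega$ and $r=R$. It is covered by $O(1)$ standard boxes of the kind just considered, with comparable but no larger dimensions and with slopes within $20s$ of $v(\xi_\omega)$. Each of these either misses $Y_\omega$ or is not heavy. So $Y_\omega$ satisfies the two box conditions of that lemma with $O(hH)$ in place of $H$.

Tile the strip $0\le x_2<R$ by $sR\times R$ boxes of slope $v(\xi_\omega)$. On each of them, $u_\omega$ agrees up to a negligible error with the sum of its packets from $\lessapprox1$ coarse tubes. Each coarse tube is used $\lessapprox1$ times. By \eqref{eq:cap}, \eqref{eq:wp} and \eqref{eq:L},
\[
(\lambda/n)^p\,n\#Y'\lessapprox\sum_\omega\sum_{x\in Y_\omega}|u_\omega(x)|^p
\lessapprox L_j\cdot(R\Delta^{-2j})^\kappa hH\tau(R)^cL_j^{-1-\beta}.
\]
Using $p=2+2\beta$ and \eqref{eq:N}, we obtain
\[
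\lambda^p\#Y_*\lessapprox R^\eps n^{1+\beta}L_j^{-\beta}\Delta^{-2\kappa j}\mathcal A
\lessapprox R^\eps\Delta^{-\kappa/4}\lambda^p\#Y_1 .
\]
For small $\eps$ this gives $\#Y_*=o(\#Y_1)$. Remove these sets for all $j$.
\end{proof}

We now discard clusters of directions. Refined decoupling would fail if the packets kept on each square were chosen arbitrarily. We therefore make the choice for an interval of level $i$ constant along boxes of eccentricity $\Delta^i$. Part (3) below then follows the proof of refined decoupling in \cite{GIOW20}, with the inverse square multiplicity weights used in \cite[Lemma~3.3]{ZZ26b}.

\begin{lemma}\label{lem:prune}
Let $1\le j\le J$. For every level $j$ square $Q$ meeting $Y_2$ there are a dyadic number $m(Q)\in[N_j,R]$ and a set $\mathbb T(Q)$ of occupied level $j$ coarse tubes passing within $R^{o(1)}r_j$ of $Q$, with the following properties. Here $u_Q$ is the sum of the packets in $\mathbb T(Q)$.
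\begin{enumerate}
\item We have $m(Q)/2\le\#\mathbb T(Q)\le m(Q)$. For $1\le i\le j$, at most $m(Q)/N_i$ of these tubes have their frequency interval inside any given interval of level $i$.
\item We have $|u_Q|\ge\lambda/2$ on $Y_2\cap Q$.
\item If $j=J$, then for each $m$,
\[
\sum_{Q:\,m(Q)=m}\int_{2Q}|u_Q|^6\lessapprox\Delta^3m^2L_J^{-2}+R^{-10}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1.} The selection. For $0\le i\le j$, a \emph{node} of level $i$ is a pair $(\omega,U)$, where $\omega$ is an interval of level $i$ and $U$ is a standard $r_j\times r_j\Delta^i$ box of slope $v(\xi_\omega)$. If $i<j$, its \emph{children} are the nodes $(\omega',U')$ of level $i+1$ such that $\omega'\subseteq\omega$ and $U'$ contains the center of $U$. Then $U$ lies in a bounded dilate of $U'$. The level $j$ squares in $[0,R)^2$ are nodes of level $0$, and we use only these nodes and their descendants. Each square has exactly one descendant for each interval $\omega$ of level at most $j$.

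The \emph{load} of a level $j$ node $(\omega,U)$ is the set of occupied coarse tubes with frequency interval $\omega$ that pass within $C\Lambda r_j$ of $U$. It has $\lessapprox1$ elements. The load of any other node is the union of the loads of its children. Once a node is deleted, its load is empty. If $C$ is large, the initial load of $Q$ contains every packet that is not negligible on $Q$.

Run rounds $m=R,R/2,\dots,1$. In round $m$, simultaneously delete all nodes of each level $i\in[1,j]$ whose load has more than $m/N_i$ elements. Stop following a square $Q$ after the first round $m$ at whose end its load has at least $m/2$ elements. Let $m(Q)$ be that value of $m$, and let $\mathbb T(Q)$ be the load at that moment. The rounds themselves continue and do not depend on $Q$.

At the start of each round $m$ in which $Q$ is still followed, its load has at most $m$ elements. That load is the disjoint union of the loads of the level $i$ descendants reached through undeleted nodes. So at most $N_i$ of these descendants are deleted in that round. Altogether, the frequencies lost by $Q$ form a union of intervals, with $O(N_i\log R)$ of them at level $i$.

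Up to a negligible error, $u-u_Q$ equals on $Q$ the sum of $u_\omega$ over the maximal such intervals. Lemma~\ref{lem:few} gives $|u-u_Q|\le\lambda/2$ on $Y_2\cap Q$. This proves (2). It also shows that a square meeting $Y_2$ does stop, since otherwise its final load would be empty. Property (1) holds by construction, and the case $i=j$ gives $m(Q)\ge N_j$.

\textbf{Step 2.} Decoupling. Let $j=J$, and freeze all loads at the end of round $m$. For a node $\nu=(\omega,U)$ with nonempty load, let $m_\nu$ be the size of the load and $u_\nu$ the sum of its packets. Then $u_\nu=\sum u_{\nu'}$ and $m_\nu=\sum m_{\nu'}$, where $\nu'$ runs over the children with nonempty load.

Put $\Lambda_i=2(C\Lambda)^i$. If $\nu$ has level $i\le J-2$, parabolic rescaling of $\omega$ turns $U$ into a square of side $R^{1/2}\Delta^{-i}\ge\Delta^2$. Theorem~\ref{thm:dec} gives, up to a negligible error,
\[
\|u_\nu\|_{L^6(\Lambda_iU)}^2\lessapprox\sum_{\nu'}\|u_{\nu'}\|_{L^6(\Lambda\Lambda_iU)}^2 .
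\]
For $i=J-1$ the same bound holds with an extra factor $\Delta$, by Cauchy--Schwarz. H\"older's inequality in the form $(\sum a_{\nu'})^3\le m_\nu^2\sum m_{\nu'}^{-2}a_{\nu'}^3$ then yields
\[
m_\nu^{-2}\int_{\Lambda_iU}|u_\nu|^6\lessapprox\sum_{\nu'}m_{\nu'}^{-2}\int_{\Lambda\Lambda_iU}|u_{\nu'}|^6,
\]
with an extra factor $\Delta^3$ when $i=J-1$.

The parents of a fixed node $\nu'=(\omega',U')$ have their boxes $U$ in a single tiling. The dilates $\Lambda\Lambda_iU$ therefore have overlap $\lessapprox1$, and they lie in $\Lambda_{i+1}U'$. So we may sum over $\nu$ and iterate in $i$. At level $J$, each load has $\lessapprox1$ packets and each packet lies in $\lessapprox1$ loads. By \eqref{eq:wp} and \eqref{eq:L}, the final sum is $\lessapprox\sum_{T\in\mathbb W}e_T^3\lesssim L_J^{-2}$. This proves (3).
\end{proof}

\subsection{The contradiction}

By pigeonholing and Lemma~\ref{lem:uniform}, choose $Y_3\subseteq Y_2$ with $\#Y_3\gtrapprox\#Y_1$ such that the following holds for $1\le j\le J$. The level $j$ squares that meet $Y_3$, say $P_j$ in number, each contain $\approx\#Y_3/P_j$ of its points, and they share one value $m(Q)=M_j$. Put $Z_j=L_j/M_j\gtrsim1$.

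\textbf{Step 1.} Two lower bounds. By \eqref{eq:N} and $M_j\ge N_j$, we have $N_j^{1+\beta}\ge Z_j^\beta N_j^\beta\Delta^{\kappa j}$. Thus
\begin{equation}\label{eq:dir}
N_j\ge Z_j^\beta\Delta^{\kappa j}.
\end{equation}

Next, $R^{-1}\|u_Q\|_2^2\lesssim Z_j^{-1}$ by \eqref{eq:wp} and \eqref{eq:L}. Applying \eqref{eq:ball} on each of the $P_j$ squares gives
\[
R^\kappa H\tau(R)^c\lessapprox\lambda^p\#Y_3\lessapprox P_j\,r_j^\kappa H\tau(r_j)^cZ_j^{-1-\beta}.
\]
By (b), a coarse tube belongs to $\mathbb T(Q)$ for $\lessapprox\tau(R)/\tau(r_j)$ of these squares. Double counting gives $P_j/Z_j\lessapprox\tau(R)/\tau(r_j)$. Together these bounds show that $(P_j/Z_j)^{1-c}\gtrapprox Z_j^\beta\Delta^{\kappa j}$, and hence
\begin{equation}\label{eq:pts}
P_j\gtrapprox Z_j^{2-\beta}\Delta^{\kappa j}.
\end{equation}

\textbf{Step 2.} Iteration. Let $\kappa_1=\min\{\kappa,\beta\}$. Suppose that $0\le\gamma\le1$, $j_0\ge1$, and
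\begin{equation}\label{eq:Z}
Z_j\gtrapprox\Delta^{\gamma j}\qquad(j_0\le j\le J).
\end{equation}
This is true for $\gamma=0$ and $j_0=1$. Put
\[
s_1=\beta\gamma+\kappa_1\in(0,1],\qquad t_1=(2-\beta)\gamma+\kappa_1\in(0,2].
\]
Let $\eta$ be given by Theorem~\ref{thm:RW} for $s_1$, $t_1$ and $\kappa_1/2$. Take $j\ge3j_0/\eta$, set $\delta=\Delta^{-j}$, and dilate by $R^{-1}$.

A level $i$ square contains a proportion $\lessapprox1/P_i$ of our level $j$ squares. By \eqref{eq:pts} and \eqref{eq:Z}, the latter form a $(\delta,t_1,R^{o(1)}\Delta^{2j_0})$-set. By Lemma~\ref{lem:prune}(1), \eqref{eq:dir} and \eqref{eq:Z}, each $\mathbb T(Q)$ is a $(\delta,s_1,R^{o(1)}\Delta^{2j_0})$-set. Since $t_1\ge s_1$ and $(s_1+t_1)/2=\gamma+\kappa_1$, Theorem~\ref{thm:RW}(i) gives
\[
L_j\gtrapprox M_j\Delta^{\gamma'j},\qquad\gamma'=\min\{\gamma+\kappa_1,1\}-\kappa_1/2 .
\]
Thus \eqref{eq:Z} holds with $\gamma'$ and $\lceil3j_0/\eta\rceil$ in place of $\gamma$ and $j_0$.

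After $O(1/\kappa_1)$ repetitions we reach $\gamma=1-\kappa_1/2$, with a value of $j_0$ depending only on $\kappa$ and $\beta$. Choosing $J\ge j_0$, we conclude that
\begin{equation}\label{eq:full}
Z_J^2\gtrapprox R^{1-\kappa/2}.
\end{equation}

\textbf{Step 3.} Interpolation. By (a), each unit square contains at most $H$ points of $Y$. The functions $u_Q$ have Fourier support in a fixed ball, so $\sum_{Y\cap Q}|u_Q|^6\lesssim H\int_{2Q}|u_Q|^6$ up to a negligible error. Take $J$ so large that $\Delta^3\le R^{\kappa/2}$. Then Lemma~\ref{lem:prune}(2), (3) and \eqref{eq:full} give
\[
\lambda^6\#Y_3\lessapprox HR^{\kappa-1}.
\]

Cover an $a\times b$ box by $O(a)$ boxes of size $1\times b$. Applying (b) to each shows that it contains $\lessapprox Ha\tau(b)$ points of $Y$. So $Y$ is also admissible for $\beta=0$, with $R^{o(1)}H$ in place of $H$. That case of the theorem, applied to $u$ as in \eqref{eq:ball}, gives
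\[
\lambda^2\#Y_3\lessapprox H\tau(R).
\]
Finally, (a) gives $\#Y_3\le HR\tau(R)^c$.

Take the geometric mean of these three bounds with weights $\beta$, $1-2\beta$ and $\beta$. Since $6\beta+2(1-2\beta)=p$ and $1-2\beta+c\beta=c$, we obtain
\[
R^\kappa H\tau(R)^c\lessapprox\lambda^p\#Y_3\lessapprox R^{\beta\kappa}H\tau(R)^c .
\]
This is impossible because $\beta\le\frac12$ and $\kappa>0$. Theorem~\ref{thm:linear} is proved. \qed

\section{Proof of the main theorem}\label{sec:main}

Fix $\eps>0$, and let $\eta$ be given by Theorem~\ref{thm:linear}. Fix an integer $J\ge\max\{13/\eta,1/\eps\}$. In this section $\lessapprox$ hides only powers of $\log R$. The next lemma is a form of the bilinear Kakeya inequality: a typical point can lie on unusually rich tubes for only boundedly many arcs.

\begin{lemma}\label{lem:select}
Let $R$ be large and $K\le R^{1/3}$. Let $Y$ be a set of at most $n$ points, of diameter at most $R$, with $\#(Y\cap B(x,r))\lesssim r^t$ for $r\ge1$. Suppose that each $x\in Y$ is assigned a set $\Sigma(x)\subseteq\Sigma$ of at least $A_\eps$ intervals, where $A_\eps$ is sufficiently large. Then there are $\sigma\in\Sigma$ and $Y'\subseteq\{x\in Y:\sigma\in\Sigma(x)\}$ with $\#Y'\gtrapprox K^{-2}\#Y$ such that
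\[
\|Eg\|_{\ell^2(Y')}\lesssim KR^{3\eps}n^{\alpha(t)}\|g\|_2
\]
for every $g$ supported in $\sigma$.
\end{lemma}

\begin{proof}
Enlarge $R$ by a bounded factor so that $R=\Delta^J$ with $\Delta$ an integer.

\textbf{Step 1.} Separated directions. Since $K\gtrsim A_\eps$, there is an integer $2\le K_1\lesssim\Delta$ with $K_1^J\sim K$ such that every interval of $\Sigma$ has length at most $K_1^{-J}$. The $K_1$-adic subintervals of $[-1,1]$ with lengths $1,K_1^{-1},\dots,K_1^{-J}$ form two trees. Each leaf contains the midpoints of $O(1)$ members of $\Sigma$.

If $A_\eps$ is large in terms of $J$, then for each $x$ some vertex has more than $100J^2$ children containing midpoints from $\Sigma(x)$. Number the children from left to right. More than $J^2$ of these children lie in one residue class modulo $100$. After passing to a proportion $\gtrsim K^{-1}$ of $Y$, we may assume that the vertex $\omega_0$ and the residue class do not depend on $x$. We consider only children in that class.

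Let $d=|\omega_0|$ and $s=d/K_1\gtrsim K^{-1}$. For a child $\omega$ with midpoint $\zeta_\omega$, put $I_\omega=v(\zeta_\omega)+[-10s,10s]$. These intervals are $s$-separated and lie within $O(d)$ of $v(\xi_{\omega_0})$.

\textbf{Step 2.} Removing rich strips. For $0\le j\le J$, a \emph{$j$-cell} is a standard $d\Delta^j\times\Delta^j$ box of slope $v(\xi_{\omega_0})$. By Lemma~\ref{lem:uniform} we may assume that every nonempty $j$-cell contains $\approx\psi_j$ points, where $\psi_j$ denotes the largest such count. Define $\tau(b)=\psi_j^{1/2}$ for $\Delta^j\le b<\Delta^{j+1}$. Then $\tau$ is nondecreasing, and
\begin{equation}\label{eq:tau}
\tau(b)\lesssim b^{t/2}=b^{1-\beta},\qquad\tau(R)\le n^{1/2}.
\end{equation}

Fix $i<j$ and a nonempty $j$-cell. It contains $\lessapprox N:=\psi_j/\psi_i$ nonempty $i$-cells. An \emph{$\omega$-strip} is a $d\Delta^i\times\Delta^j$ box with slope in $I_\omega$. For each $\omega$ separately, proceed as follows. As long as some $\omega$-strip meets more than $\Delta^2N^{1/2}$ of these $i$-cells that are not yet marked for $\omega$, mark them. This uses $\lessapprox\Delta^{-2}N^{1/2}$ strips.

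Two strips belonging to different children meet $O(K_1)$ common $i$-cells. So the number of $i$-cells marked for two different children is
\[
\lessapprox K_1^2\cdot\Delta^{-4}N\cdot K_1\lesssim\Delta^{-1}N .
\]
Sum over the $j$-cells and the pairs $(i,j)$. At least half of the points are then marked for at most one child per pair, and hence for at most $J^2$ children in all.

Each such point $x$ has an interval $\sigma\in\Sigma(x)$ whose midpoint lies in a child $\omega$ for which $x$ is never marked. Pigeonholing $\sigma$ gives the set $Y'$. Note that $\sigma\subseteq[\zeta_\omega-s,\zeta_\omega+s]$.

\textbf{Step 3.} The linear estimate. Let $T$ be an $sa\times b$ box with slope in $I_\omega$, where $s^{-2}\le a\le b\le R$. Choose $i\le j$ with $\Delta^i\le a<\Delta^{i+1}$ and $\Delta^j\le b<\Delta^{j+1}$. The box $T$ is covered by $O(\Delta^2)$ boxes of size $d\Delta^i\times\Delta^j$ with the same slope, and each of these meets $O(1)$ of the $j$-cells.

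By Step 2, or trivially if $i=j$, the set $Y'\cap T$ lies in $O(\Delta^4\tau(b)/\tau(a))$ of the $i$-cells. Each $i$-cell has height at most $a$ and contains at most $\tau(a)^2$ points. So (b) holds with $D\lesssim\Delta^4$. By \eqref{eq:tau},
\[
\#(Y'\cap T)\lesssim\Delta^4\tau(a)\tau(b)\lesssim\Delta^4a^{1-\beta}b^\beta\tau(b)^c\lesssim K\Delta^4W(sa,b).
\]
Since $s^2R\gtrsim R^{1/3}$ and $J\ge13/\eta$, we have $D\le(s^2R)^\eta$ for large $R$.

Cover $Y'$ by $O(K)$ boxes of size $sR\times R$ and slope $v(\zeta_\omega)$. Lemma~\ref{lem:rescale} and Theorem~\ref{thm:linear} give
\[
\sum_{x\in Y'}|Eg(x)|^p\lesssim K^2\Delta^4R^\eps n^{c/2}\|g\|_2^p .
\]
The lemma follows from H\"older's inequality, because $\Delta\le R^\eps$, $p\ge2$ and
\[
\frac12-\frac1p+\frac c{2p}=\frac12-\frac1{2(1-\beta)p}=\frac12-\frac1{t(4-t)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
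Normalize $\|f\|_2=1$, so that $\Br_AEf\lesssim1$. In each ball of $X$, choose a point where $\Br_AEf$ is at least half its supremum over the ball. By dyadic pigeonholing there are $\lambda>0$ and a set $Y$ of $n\lesssim|X|$ of these points such that $\Br_AEf\ge\lambda$ on $Y$ and
\[
\|\Br_AEf\|_{L^2(X)}^2\lesssim1+\lambda^2n\log(2+|X|).
\]
It suffices to show that $\lambda^2n\lesssim K^{O(1)}n^{2\alpha(t)+O(\eps)}$. This is clear if $n\le K$ or if $n$ is bounded, so assume otherwise. Put $R=n^3$ and $\Sigma(x)=\{\sigma:|Ef_\sigma(x)|\ge\lambda\}$.

To remove the dependence on the diameter we use separated clusters, as in \cite{Tao99}. Join two points of $Y$ if their distance is at most $n^2$. The connected components $Y_k$ have diameter at most $R$ and mutual distance greater than $n^2$. Apply Lemma~\ref{lem:select} to each component, and keep those for which it selects the same, most popular, interval $\sigma$. The union $Y'$ of the corresponding sets $Y_k'$ satisfies
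\[
\#Y'\gtrapprox K^{-3}n,\qquad|Ef_\sigma|\ge\lambda\ \text{ on }Y'.
\]

Let $\mathcal E:L^2(\sigma)\to\ell^2(Y')$ be the map $g\mapsto Eg|_{Y'}$. By van der Corput's lemma, the entries of $\mathcal E\mathcal E^*$ satisfy
\[
\Big|\int_\sigma e^{i(x-y)\cdot(\xi,\Phi(\xi))}\,d\xi\Big|\lesssim|x-y|^{-1/2}.
\]
The entries joining different components are $O(n^{-1})$, so together they form a matrix of norm $O(1)$. By Lemma~\ref{lem:select}, each diagonal block has norm $O(K^2R^{6\eps}n^{2\alpha(t)})$. Therefore
\[
\lambda^2K^{-3}n\lessapprox\|\mathcal Ef_\sigma\|_{\ell^2(Y')}^2\lesssim K^2n^{2\alpha(t)+18\eps}.
\]
Replacing $\eps$ by a small multiple of itself completes the proof.
\end{proof}

\end{document}
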